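# The least radiation of circling charges, or Why Rutherford's atom cannot do better than Thomson's ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that $N$ identical point charges revolving slowly about an axis radiate at least $(1-\varepsilon)^N$ times the power of Thomson's ring with the same radius and angular velocity. Here $\varepsilon$ tends to zero with the speed, uniformly in $N$. The trajectories need not be circular, plane, symmetric or periodic. Thus the ring is asymptotically optimal for every $N$. It is also shown that a bound of the same form, with a smaller constant in place of $1-\varepsilon$, holds at all speeds below that of light. This bound extends to motions with nonzero angular momentum and to arbitrary periodic motions. Maxwell's equations are used without modification.

## 1. The radiation of circling charges

A point charge on a circular orbit loses energy at the rate given by Larmor's formula. This is the classical objection to Rutherford's atom. Tereshchenko [1] proposed to remove it by changing electrodynamics so that uniform circular motion produces no radiation. We do not adopt this change. We ask instead how much of the radiation can be removed within Maxwell's theory.

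A great deal can be removed by interference. Thomson [2] considered $N$ charges $q$ at equal intervals on a circle of radius $a$, turning with angular velocity $\omega$, and Schott [3] calculated the spectrum. We use Gaussian units with the speed of light equal to one. To leading order in $\beta=a\omega$, the power of this ring is

$$
P_N(a,\omega)=2q^2\,\frac{N(N+1)}{(2N+1)!}\,(N\omega)^{2N+2}a^{2N}. \tag{1}
$$

For $N=1$ this is Larmor's formula. For large $N$ it behaves as $q^2\beta^2N^{5/2}(e\beta/2)^{2N}/(2\sqrt\pi\,a^2)$. Primack and Blümel [4] studied this suppression in crystallized beams, including thermal disorder, and Ianconescu [5] studied its continuum limit.

These calculations concern prescribed arrangements on a circle. They leave open whether several shells, eccentric orbits or irregular motions could radiate much less. The question is not an idle one, since extended charges can move without radiating at all (Goedecke [6]). For point charges the closest general result known to us is Marino's [7]: two charges in bounded motion must radiate unless they are at rest. That result gives no rate, and the case of more charges is left open there.

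We shall determine the least rate for any number of identical charges.

## 2. How little can an atom radiate?

Let $N$ electrons of charge $q$ move along $C^2$ trajectories $\mathbf r_j(t)$ with bounded accelerations, and let

$$|\mathbf r_j|\le R,\qquad |\dot{\mathbf r}_j|\le V<1 .$$

The nucleus and any other charges are at rest. No equation of motion is assumed, so the results hold whatever the forces are.

Let $P$ be the mean radiated power. Time averages $\langle\cdot\rangle$ are limits over $[0,T]$, along any sequence $T\to\infty$ for which they exist. We write $w_j=x_j+iy_j$ and fix a number $K\ge1$.

We call the motion *revolving* if $|w_j(t)|\ge a_j\ge R/K$ for some constants $a_j$. Its radius and angular velocity are

$$
a=(a_1\cdots a_N)^{1/N},\qquad \omega=\frac1N\Big|\sum_j\Big\langle \frac{d}{dt}\arg w_j\Big\rangle\Big| .
$$

In particular, $R\le Ka$ and $R\omega\le KV$.

We shall prove four statements. In them $c>0$ depends only on $K$, and no constant depends on $N$.

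**I.** *For every $\varepsilon\in(0,1)$ there is $V_0(K,\varepsilon)>0$ such that every revolving motion with $V\le V_0$ satisfies*

$$P\ge(1-\varepsilon)^N P_N(a,\omega). \tag{2}$$

**II.** *Every revolving motion, at any speed, satisfies $P\ge c^NP_N(a,\omega)$.*

**III.** *Let $L=|\sum_j\langle\mathbf r_j\times\dot{\mathbf r}_j\rangle|$ and $\bar V=N^{-1}\sum_j\langle|\dot{\mathbf r}_j|\rangle$. If $L\ge NR\bar V/K$, then $P\ge c^NP_N(R,L/(NR^2))$.*

**IV.** *Suppose that the motion repeats after a time $T$, up to a permutation of the electrons, and that some orbit has diameter at least $R/K$. Then $P\ge c^NP_N(R,2\pi/(NT))$.*

Statements III and IV do not require a revolving motion. For Thomson's ring with $\beta<1/2$ we shall verify that

$$P\le\frac{(1+\beta^2)^2}{1-4\beta^2}\,P_N(a,\omega). \tag{3}$$

Thus I is asymptotically sharp, and II–IV are sharp up to the value of $c$.

The argument runs as follows. Weak radiation forces the power sums $\sum_jw_j^m$, $m\le N$, to have very small rapid parts. Newton's identities pass this property to the product $\prod_jw_j$. But the product winds about zero at the rate $N\omega$, so its rapid part cannot be small. The use of Newton's identities to bound power sums from below is familiar from Turán's method [8].

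In Sections 3–7 the motion has an arbitrary period $T$. This restriction is removed in the Supplement. Frequencies $\xi$ run over $(2\pi/T)\mathbb Z$, a hat denotes a Fourier coefficient, and $\|g\|=\langle|g|^2\rangle^{1/2}$.

## 3. The radiated power and the power sums

Let $\mathbf n$ have polar angles $\theta,\varphi$. Put $s=\cos\theta$ and $\mathbf e_+=e^{i\varphi}(\mathbf e_\theta+i\mathbf e_\varphi)$. The standard formula for the power of a periodic current is

$$
P=\frac{q^2}{4\pi}\sum_\xi\xi^2\int|\mathbf e_+\cdot\mathbf J|^2\,d\Omega,\qquad
\mathbf J(\xi,\mathbf n)=\sum_j\big\langle\dot{\mathbf r}_j\,e^{-i\xi(t-\mathbf n\cdot\mathbf r_j)}\big\rangle .
$$

One polarization suffices, because both signs of $\xi$ are included and $\mathbf J(-\xi,\mathbf n)=\overline{\mathbf J(\xi,\mathbf n)}$. Expanding in $\varphi$, we obtain

$$
P=\frac{q^2}{2}\sum_{\xi}\sum_{m\in\mathbb Z}\xi^2\int_{-1}^1|g_m|^2ds,\qquad
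g_m(\xi,s)=\frac1{2\pi}\int_0^{2\pi}\mathbf e_+\cdot\mathbf J\;e^{i(m-1)\varphi}d\varphi .
$$

Let $P_+$ be the part with $m\ge1$. The reflection $z\to-z$ replaces $g_m(\xi,s)$ by $-\overline{g_{-m}(-\xi,-s)}$. Hence

$$P\ge P_++P_+^{\rm mirror}. \tag{4}$$

To calculate $g_m$ we use

$$
\mathbf e_+\cdot\dot{\mathbf r}=\cos^2\tfrac\theta2\,\dot w-\sin\theta\,e^{i\varphi}\dot z-\sin^2\tfrac\theta2\,e^{2i\varphi}\dot{\bar w},
$$

$$
\mathbf n\cdot\mathbf r=sz+\tfrac12\sin\theta\,(we^{-i\varphi}+\bar we^{i\varphi}).
$$

Expansion of the exponential gives, for $m\ge1$,

$$g_m=\frac{(i\xi)^{m-1}}{m!}\sin^{m-1}\tfrac\theta2\,\cos^{m+1}\tfrac\theta2\;H_m(\xi,s),$$

where

$$
H_m=m!\sum_j\Big\langle e^{-i\xi(t-sz_j)}w_j^{m-1}\Big[\dot w_jB_{m-1}-i\xi(1-s)w_j\dot z_jB_m+\tfrac14\xi^2(1-s)^2w_j^2\dot{\bar w}_jB_{m+1}\Big]\Big\rangle, \tag{5}
$$

$$B_k=\sum_{p\ge0}\frac{\big(-\xi^2|w_j|^2(1-s^2)/4\big)^p}{p!\,(p+k)!}.$$

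Let $\|\cdot\|_{(m)}$ be the $L^2$ norm for the probability measure on $[-1,1]$ proportional to $(1-s)^{m-1}(1+s)^{m+1}ds$. Evaluating a beta integral, we find

$$
P_+=q^2\sum_{m\ge1}\sum_\xi \alpha_m(\xi)^2,\qquad
\alpha_m=\sqrt{c_m}\,|\xi|^m\|H_m\|_{(m)},\qquad
c_m=\frac{m+1}{m\,(2m+1)!}. \tag{6}
$$

Now parametrize each trajectory by $u=t-z_j(t)$, and put

$$p_m(u)=\sum_jw_j(u)^m .$$

A prime will mean $d/du$. Setting $s=1$ in (5) gives the exact relation

$$H_m(\xi,1)=i\xi\,\hat p_m(\xi). \tag{7}$$

We therefore need to estimate the value of $H_m$ at one point through its mean square. Two facts are used for this. Both are checked in the Supplement.

First, every polynomial $Q(s)$ of degree at most $d$ satisfies

$$|Q(1)|^2\le\binom{d+2m}{2m}\|Q\|_{(m)}^2 . \tag{8}$$

Second, $H_m=\sum_{l\ge0}\xi^l\langle e^{-i\xi t}F_l(t,s)\rangle$, where $F_l$ is a polynomial in $s$ of degree at most $l$, and

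$$|F_l|\le5mNVR^{m-1}\frac{(2R)^l}{l!}\qquad(|s|\le1). \tag{9}$$

Until Section 6, $\omega>0$ is a free parameter and $\sigma=N\omega$. Choose $\kappa>0$ so that $\gamma=2eR\omega/\kappa\le1/2$. For each frequency put

$$
n=\max\big(N,\lceil|\xi|/\omega\rceil\big),\qquad d=\lfloor\kappa n\rfloor,\qquad \Lambda_m(\xi)=\binom{d+2m}{2m}^{1/2}.
$$

Let $Y$ be the part of the series for $H_m$ with $l>d$. Applying (8) to $H_m-Y$, we obtain for $1\le m\le N$ and $\xi\ne0$

$$
|\xi\hat p_m(\xi)|\le\frac{\Lambda_m\,\alpha_m}{\sqrt{c_m}\,|\xi|^m}+\rho_m(\xi),\qquad
\rho_m=\Lambda_m\|Y\|_{(m)}+|Y(\xi,1)|. \tag{10}
$$

Consider all frequencies with a given $n$. They satisfy $|\xi|\le n\omega$. For $l>d$ we have $l>\kappa n$, so $(2Rn\omega)^l/l!\le\gamma^l$. By (9) and Parseval's identity, the $\ell^2$ norm of $Y(\cdot,s)$ over these frequencies is at most

$$10mNVR^{m-1}\gamma^{d+1}$$

for every $s$. Also $1\le\Lambda_m\le[e(1+\kappa/2)]^n$. Summing over $n$ gives

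$$
\Big(\sum_\xi\rho_m^2\Big)^{1/2}\le\omega R^m\Theta,\qquad
\Theta=\frac{40eN^2}{\kappa}\sum_{n\ge N}\big[e(1+\kappa/2)\big]^n\,V\gamma^{\lfloor\kappa n\rfloor}. \tag{11}
$$

For any prescribed $\lambda>0$, we have $\Theta\le\lambda^N$ for all $N$ in each of the following cases.

- **(a)** $R\omega\le K_1$, and $\kappa$ is a sufficiently large integer depending on $K_1$ and $\lambda$. Indeed, the $n$th term of the sum is at most $[e(1+\kappa/2)2^{-\kappa}]^n$.
- **(b)** $\kappa\le1$ is fixed, $R\omega\le KV$, and $V$ is sufficiently small depending on $\kappa,K,\lambda$. Indeed, with $\gamma_1=2eKV/\kappa\ge\max(V,\gamma)$, the $n$th term is at most $(5\gamma_1^\kappa)^n$.

It remains to bound $\Lambda_m$ more closely. The function $E(t)=(1+t)^{1+t}t^{-t}$ is increasing, tends to $1$ as $t\to0$, and is at most $e(1+t)$. The entropy bound for binomial coefficients gives $\Lambda_m\le E(d/(2m))^m$. Put

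$$\Gamma=\max\big\{E(4\kappa),\ \sqrt2\,e(\kappa+1/8)\big\}.$$

Then $\Gamma\ge1$, and $\Gamma\to1$ as $\kappa\to0$.

For $|\xi|\le8\sigma$ we have $d\le8\kappa N$ and $\Lambda_m\le\Lambda_N$. For $|\xi|>8\sigma$ we have $d\le2\kappa|\xi|/\omega$. Therefore

$$
\Lambda_m\le\Gamma^N\quad(|\xi|\le8\sigma),\qquad
\Lambda_m\le\Big(\frac{\Gamma|\xi|}{\sqrt2\,m\omega}\Big)^m\quad(|\xi|>8\sigma). \tag{12}
$$

Thus the radiated power controls the first $N$ power sums, apart from the small error (11).

## 4. The product of the coordinates

It is convenient to measure the power by a number $D\ge0$, defined by

$$
P_+=q^2c_NN^2\sigma^{2N+2}D^2=\tfrac12P_N(a,\omega)\,\frac{D^2}{a^{2N}}. \tag{13}
$$

The last expression does not depend on $a$. Our object is the function

$$f(u)=(-1)^N\prod_jw_j(u).$$

Put

$$k=\frac{2N+1}{2N+2}\,\sigma,\qquad \nu=\frac kN .$$

Choose $0<\eta\le1/4$, and let $A=2/\eta$ and $\Gamma_1=\Gamma/(1-\eta)$.

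We split $p_m=l_m+h_m$ into slow and rapid parts. The slow part $l_m$ is obtained with the trapezoidal Fourier multiplier equal to $1$ for $|\xi|\le(1-\eta)m\nu$ and to $0$ for $|\xi|\ge m\nu$. This multiplier is a difference of two Fejér triangles, with weights $1/\eta$ and $1/\eta-1$. Together with Bernstein's inequality, this gives

$$
|l_m|\le ANR^m,\qquad |l_m'|\le m\nu ANR^m,\qquad \|h_m\|\le\frac2\nu\|h_m'\|. \tag{14}
$$

We have $|\hat h_m|\le|\hat p_m|$, and $\hat h_m$ vanishes for $|\xi|\le(1-\eta)m\nu$. Moreover $(\omega/\nu)^N<2$. Hence (6) and (10)–(12) imply

$$\|h_m'\|\le\frac{2\Gamma_1^N\sqrt{P_+}}{|q|\sqrt{c_m}\,(m\omega)^m}+\omega R^m\Theta .$$

The ratio of consecutive terms of the sequence $c_mm^{2m}$ is at most $e^2/4<4$. Using (13), we therefore get

$$
\|h_{N-j}'\|\le\omega\big[2N^2\Gamma_1^N(2\omega)^jD+R^{N-j}\Theta\big],\qquad 0\le j<N. \tag{15}
$$

Introduce $\mathsf p=\sum_{m=1}^Np_m\tau^m/m$, and define $\mathsf l$ and $\mathsf h$ in the same way. Let $[\tau^N]$ denote the coefficient of $\tau^N$. Newton's identities say that $f=[\tau^N]e^{-\mathsf p}$. Put

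$$f_0=[\tau^N]e^{-\mathsf l},\qquad G=f-f_0+h_N/N .$$

Every monomial in $f_0$ is a product of functions $l_m$ whose indices add up to $N$. So $f_0$ contains only frequencies $|\xi|\le k$.

Differentiation gives

$$
G'=-[\tau^N]\big\{(e^{-\mathsf p}-1)\,\mathsf h'+(e^{-\mathsf p}-e^{-\mathsf l})\,\mathsf l'\big\},
$$

and we may write

$$
e^{-\mathsf p}-e^{-\mathsf l}=-\mathsf h\int_0^1e^{-(1-v)\mathsf l-v\mathsf p}\,dv .
$$

By (14), each exponential here is majorized, coefficient by coefficient, by

$$M=(1-R\tau)^{-AN}=\sum_{j\ge0}\mu_jR^j\tau^j .$$

The series $\mathsf l'$ is majorized by $\nu\tau M^{-1}\,dM/d\tau$. Consequently

$$\|G'\|\le\sum_{j=1}^{N-1}(1+2j)\,\mu_jR^j\,\|h_{N-j}'\| .$$

Now use (15), together with $\sum_{j\le N}\mu_j\le2^N\sum_j\mu_j2^{-j}=2^{(A+1)N}$. We obtain

$$
\|G'\|\le\omega\big[6N^3\Gamma_1^NZD+3N2^{(A+1)N}R^N\Theta\big],\qquad
Z=\sum_{j=1}^{N-1}\mu_j(2R\omega)^j . \tag{16}
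$$

We draw two conclusions.

For the first, let $R\omega\le K_1$ with $K_1\ge1$. Take $\eta=1/4$ and use case (a). Then $Z\le(2K_1)^N2^{9N}$. By (15) with $j=0$ and (16), for every $\lambda>0$ there is $C=C(K_1,\lambda)$ such that

$$\|(f-f_0)'\|\le\omega\big[C^ND+(\lambda R)^N\big]. \tag{17}$$

For the second we must keep the constant of the leading term. Define a seminorm by

$$
\|g\|_W^2=\sum_\xi W(\xi)\,|\hat g(\xi)|^2,\qquad W(\xi)=\frac{(\xi-k)_+}{\sigma-k}.
$$

Put $X=\xi/\sigma$. Bernoulli's inequality gives $W\le X^{2N+2}$. The inequality $(\xi-k)_+\le\xi^2/(4k)$ gives $W\le2NX^2$. In particular,

$$\|g\|_W\le\frac2\omega\|g'\|,\qquad \|f\|_W=\|f-f_0\|_W . \tag{18}$$

Use the first bound on $W$ for $\xi\le8\sigma$ and the second for $\xi>8\sigma$. Since $2N\le2^N$, (12) shows that

$$W\Lambda_N^2\le\Gamma^{2N}X^{2N+2}$$

at every frequency. Hence (10), (11) and (13) give

$$\|h_N\|_W\le N\Gamma^ND+2R^N\Theta .$$

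Therefore, by (16) and (18),

$$
\|f\|_W\le\Gamma_1^N(1+12N^3Z)\,D+8N2^{(A+1)N}R^N\Theta . \tag{19}
$$

## 5. The winding of a periodic function

We now need a lower bound for $\|f\|_W$. The idea comes from Brezis's formula $\deg g=\sum n|g_n|^2$ for maps of the circle into itself [9]. We need a one-sided version in which the modulus may vary.

Let $f$ be any $C^2$ function of period $T$, and put $\Phi'=\operatorname{Im}(f'/f)$. We claim that, for every $b>0$ and every real $k$,

$$
\big\langle\min(|f|^2,b^2)\,(\Phi'-k)\big\rangle\le\sum_\xi(\xi-k)_+|\hat f(\xi)|^2 . \tag{20}
$$

At the zeros of $f$ the integrand is taken to be zero.

First let $k\in(2\pi/T)\mathbb Z$. Regard $g=fe^{-iku}$ as a function on the unit circle, with Fourier coefficients $g_n$. Let $F$ be its harmonic extension to the disc. It is $C^1$ up to the boundary.

Take a smooth function $\psi$ with $\psi(t)=t$ near zero and $0\le\psi'\le1$. The exterior derivative of the form $\frac12\psi(|F|^2)\operatorname{Im}(dF/F)$ is

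$$\psi'(|F|^2)\big(|\partial F|^2-|\bar\partial F|^2\big)$$

times the area element. By Stokes's theorem,

$$
\frac T2\big\langle\psi(|f|^2)(\Phi'-k)\big\rangle\le\int|\partial F|^2=\pi\sum_{n>0}n|g_n|^2 .
$$

Let $\psi(t)$ tend to $\min(t,b^2)$. Dominated convergence applies, since $\psi(|f|^2)|\Phi'|\le|ff'|$, and we obtain (20).

Both sides of (20) are affine in $k$ between consecutive points of $(2\pi/T)\mathbb Z$. So (20) holds for every $k$.

Therefore, if $|f|\ge b$ and $\langle\Phi'\rangle=\sigma$, then

$$\|f\|_W\ge b . \tag{21}$$

## 6. Rutherford's atom

Consider a revolving motion, and let $\omega$ be its angular velocity. If $\omega=0$ there is nothing to prove. Reflecting $y$ if necessary, we may suppose that the mean rotation is positive.

Passing from $t$ to $u$ changes neither the period nor the number of turns of an electron. So the product $f$ satisfies $|f|\ge a^N$ and $\langle\Phi'\rangle=N\omega$. By (21),

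$$\|f\|_W\ge a^N .$$

Use (17) with $K_1=K$ and $\lambda=1/(4K)$. Together with (18), it gives

$$a^N\le2C^ND+\tfrac12a^N .$$

Hence $D\ge a^N/(4C^N)$, and (13) yields **statement II**.

For slow motion, fix $\varepsilon\in(0,1)$. Choose $\eta$ and $\kappa\le1$ so small that $\Gamma_1\le1+\varepsilon$. Define $x_0\in(0,1)$ by $(1-x_0)^{-A}=1+\varepsilon$. If $2KV\le x_0$, then

$$Z\le\frac{2KV}{x_0}\sum_j\mu_jx_0^j=\frac{2KV}{x_0}(1+\varepsilon)^N .$$

The sequence $N^3(1+\varepsilon)^{-N}$ is bounded. So, for $V$ small independently of $N$,

$$1+12N^3Z\le1+\varepsilon(1+\varepsilon)^{2N}\le(1+\varepsilon)^{3N}.$$

By case (b) and $R\le Ka$, the last term of (19) is at most $\varepsilon a^N$ when $V$ is small, again for all $N$. Thus

$$D\ge(1-\varepsilon)(1+\varepsilon)^{-4N}a^N\ge(1-\varepsilon)^{5N}a^N .$$

By (13), $P_+\ge\frac12(1-\varepsilon)^{10N}P_N(a,\omega)$. The mirror motion satisfies the same hypotheses. Adding the two bounds by (4), and renaming $\varepsilon$, we obtain **statement I**.

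Finally consider Thomson's ring,

$$w_j=ae^{i(\omega t+2\pi j/N)},\qquad z_j=0 .$$

Here $g_m$ vanishes unless $\xi=m\omega$ and $N$ divides $m$. Hence $P=2P_+$. The standard bound for Bessel functions gives $|B_k|\le1/k!$, so (5) yields

$$|H_m|\le Nm\omega a^m(1+\beta^2).$$

It follows from (6) that

$$P\le2q^2(1+\beta^2)^2N^2\sum_{m\ge N}c_m(m\omega)^{2m+2}a^{2m}.$$

The ratio of consecutive terms is at most $4\beta^2$. The term $m=N$ contributes $(1+\beta^2)^2P_N$. This proves (3).

Let $P_{\min}$ be the infimum of the power over revolving motions with given $N,K,V,a,\omega$, where $0<a\omega\le V$. For fixed $K$, inequalities (2) and (3) give

$$
\sup_{N,a,\omega}\ \frac1N\left|\log\frac{P_{\min}}{P_N(a,\omega)}\right|\longrightarrow0\qquad(V\to0). \tag{22}
$$

Therefore, for each fixed $N$, formula (1) is the least possible power in the nonrelativistic limit, including its numerical coefficient. For large $N$, the suppression factor $(e\beta/2)^2$ per electron is asymptotically the best possible.

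## 7. Orbits which may cross the axis

The axis may now meet the orbits, so we consider all parallel axes. For $|\zeta|\le R$ put

$$f_\zeta(u)=\prod_j\big(\zeta-w_j(u)\big).$$

This is the function $f$ of a translated motion, which lies in a ball of radius $2R$ and has the same total power $P$. Define $D_*$ by (13) with $P$ in place of $P_+$. Since $P_+\le P$ for every translate, (17) holds for every $f_\zeta$, with $2R$ and $D_*$ in place of $R$ and $D$.

We use two classical facts about a monic polynomial $Q$ of degree $N$ [10, Ch. 5].

- The set $\{|Q|<r^N\}$ has area at most $\pi r^2$ (Pólya).
- On a connected compact set of diameter $\Delta$, the maximum of $|Q|$ is at least $(\Delta/4)^N$.

First assume the hypothesis of III, with $L>0$. Direct the $z$ axis along the mean angular momentum, and put

$$\omega=\frac{L}{2NR^2},\qquad r=\frac R{8K},\qquad b=r^N .$$

Then $2R\omega\le1$. Suppose that $\|f_\zeta\|_W\le b$ for all $|\zeta|\le R$.

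For every $\zeta$ off the projected orbits, (20) gives

$$
\big\langle\operatorname{Im}(f_\zeta'/f_\zeta)\big\rangle\le k+(\sigma-k)+\big\langle\mathbf 1_{\{|f_\zeta|<b\}}\,|f_\zeta'/f_\zeta|\big\rangle .
$$

Integrate over the disc $|\zeta|<R$ and divide by $\pi$. Since

$$\frac1\pi\int_{|\zeta|<R}\frac{d^2\zeta}{w-\zeta}=\bar w\qquad(|w|\le R),$$

the left side becomes $\sum_j\langle\operatorname{Im}\bar w_jw_j'\rangle=L$.

On the right we use Pólya's inequality. The integral of $|w-\zeta|^{-1}$ over a set of area at most $\pi r^2$ is at most $2\pi r$. We obtain

$$L\le\sigma R^2+2rN\bar V\le\tfrac12L+\tfrac14L,$$

which is impossible.

So $\|f_\zeta\|_W>b$ for some $\zeta$. By (17) and (18), with $\lambda=1/(64K)$, we get $D_*\ge b/(4C^N)$. This proves **statement III**.

Now assume the hypothesis of IV, and put $\omega=2\pi/(NT)$. The labelled motion has period $N!\,T$, so Sections 3 and 4 apply to it. The symmetric functions of the $w_j(u)$ have period $T$. Their nonzero frequencies are at least $\sigma>k$ in absolute value, so $f_0$ is constant.

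Take an orbit of diameter $\Delta\ge R/K$. It is traversed in time at most $NT$. Hence $2\Delta\le NT$ and $2R\omega\le2\pi K$.

Choose the $z$ axis perpendicular to a longest chord of this orbit. Its projection then has diameter $\Delta$ and contains a point $\zeta$ with

$$|f_\zeta(0)|\ge(\Delta/4)^N .$$

But $f_\zeta$ vanishes at some moment in each period. By (17),

$$\Big(\frac R{4K}\Big)^N\le T\|f_\zeta'\|\le2\pi\big[C^ND_*+(2\lambda R)^N\big].$$

Taking $\lambda=1/(32\pi K)$ gives $D_*\ge(R/4K)^N/(4\pi C^N)$. This proves **statement IV**.

Thus irregular orbits, counter-rotating shells and oscillations through the axis cannot lower the order $\beta^{2N+2}$ under the stated hypotheses. We have not determined the best constant at relativistic speeds. Nor have we treated a moving nucleus, since the argument uses the equality of the moving charges.

## 8. Supplement

**Inequality (8).** The orthonormal polynomials $\pi_j$ for $\|\cdot\|_{(m)}$ are Jacobi polynomials with parameters $(m-1,m+1)$. Their standard values and norms [11, Ch. 4] give

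$$
\pi_j(1)^2=\frac{2j+2m+1}{2m+1}\binom{j+2m}{j}\frac{m(m+1)}{(j+m)(j+m+1)} .
$$

By induction on $d$,

$$
\sum_{j=0}^d\pi_j(1)^2=\binom{d+2m}{2m}\frac{(d+2m+1)(m+1)}{(2m+1)(d+m+1)}\le\binom{d+2m}{2m}.
$$

The Cauchy–Schwarz inequality now gives (8).

**Inequality (9).** In (5), keep the factor $e^{-i\xi t}$ and expand the rest in powers of $\xi$. Each power of $\xi$ brings at most one power of $s$. This proves the assertion about degrees.

Multiply the square bracket in (5) by $(m-1)!$. Use

$$\frac{(m-1)!}{(m-1+i)!}\le\frac1{i!},\qquad \binom lp\le2^l .$$

As power series in $\xi$, its three terms are then majorized by

$$V\cosh R\xi,\qquad 4V\sinh R\xi,\qquad 4V\cosh R\xi .$$

The factor $e^{i\xi sz_j}$ is majorized by $e^{R\xi}$. So the full series is majorized by $5mNVR^{m-1}e^{2R\xi}$, which is (9).

**Motions which are not periodic.** Take the part of the motion with $0\le t\le T$. We close it into a periodic motion.

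At each end, bring every electron to rest in unit time by reparametrizing its own trajectory. Then join its two rest positions.

For I and II, use a straight segment in a half-plane through the axis, followed by a circular arc about the axis. The section $\{|w|\ge a_j,\ |\mathbf r|\le R\}$ of that half-plane is convex, so the path remains admissible. For III, use a straight segment in the ball.

These pieces can be traversed with speed at most $V$, starting and ending with zero velocity and acceleration. They can be given a common duration, and both this duration and the accelerations are bounded independently of $T$.

The radiation at retarded time $u$ depends only on the motion at times $|t-u|\le R$. Its intensity is bounded, because $V<1$ and the accelerations are bounded. Hence the closing changes the radiated energy by $O(1)$. It also changes the total angles, the swept areas and the path lengths by $O(1)$.

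Apply the periodic results and let $T\to\infty$. In III we use $2K$ in place of $K$. Since $P_N$ is continuous in its arguments, statements I–III hold without periodicity.
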